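\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\dom}{dom}

\title{An energy estimate for Dirac operators on\\ quasi-Hamiltonian $G$-spaces}
\author{Claude}
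\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Song's theorem that the Dirac operator of a pre-quantized quasi-Hamiltonian $G$-space is Fredholm. For invariant sections over a cross-section, the operator controls the loop group energy as well as the first derivatives. This one estimate shows both that the operator is essentially self-adjoint and that it has compact resolvent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group. A compact pre-quantized Hamiltonian $G$-space is quantized by the index of a Spin$^c$-Dirac operator, and this index exists because of G\aa rding's inequality and Rellich's lemma. A q-Hamiltonian $G$-space $M$, in the sense of Alekseev-Malkin-Meinrenken \cite{AMM}, may have neither a spinor bundle nor a pre-quantum line bundle. For $G$ simple and simply connected, Song \cite{So} replaced them by bundles of Hilbert spaces. For each irreducible positive energy representation $V_\lambda$ of the loop group at the pre-quantum level, he defined
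\[
\cH_\lambda=\big[L^2(M,S^{\mathrm{spin}}\otimes S^{\mathrm{pre}}_\lambda)\big]^G,
\qquad
\cD=\sum_\sigma f_\sigma D_\sigma f_\sigma .
\]
Here $\{f_\sigma^2\}$ is a partition of unity, and $D_\sigma$ is the sum of a cubic Dirac operator and a Spin$^c$-Dirac operator on a cross-section. His main theorem \cite[Theorem 6.5]{So} states that $\cD(1+\cD^2)^{-1/2}$ is Fredholm.

Our purpose is to deduce this theorem directly from the same two classical facts. The obstacle is that the fibres have infinite dimension. Over a cross-section they split into finite-dimensional energy levels. On level $n$, the square of the cubic Dirac operator is essentially a multiple of $n$ \emph{minus} the Casimir operator of a compact group. But on an invariant section this group acts by differentiation along its orbits, so the negative term is bounded by the Sobolev norm. We obtain, for invariant $u$ of energy $n$,
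\[
\|u\|_{H^1}^2+n\|u\|^2\le C\big(\|D_\sigma u\|^2+\|u\|^2\big),
\]
with $C$ independent of $n$. Summing over $n$ gives self-adjointness and compactness of the resolvent together.

The closest earlier work is \cite{So} itself. We owe to it the construction, the comparison of the $D_\sigma$ on overlaps, and the idea of combining Rellich's lemma with the formula for the square of the cubic Dirac operator. We reprove the comparison by a pointwise calculation, and we quote \cite{So} only for definitions. The proof given there completes the metrics, studies the local resolvents one isotypic component at a time, and passes to the global resolvent through a perturbation lemma and a commutator calculation. It treats self-adjointness separately. None of these steps is needed here. In particular we avoid two points that require more justification than they receive there: the passage from essentially self-adjoint summands to their sum \cite[Proposition 6.4]{So}, and the identification of cut-off resolvents of operators that agree only locally \cite[Lemma 6.11]{So}.

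The analytic devices we use are classical. Trading a Casimir operator for derivatives along orbits goes back to Atiyah \cite{At}. The energy plays the part of the growing potential in Rellich's compactness criterion \cite[Section XIII.14]{RS}, and the proof of self-adjointness is a ``weak equals strong'' argument in the manner of Friedrichs \cite{Fr}. Mathai-Zhang \cite{MZ} apply elliptic estimates to cut-off invariant sections in the setting of proper actions. Other quantizations of q-Hamiltonian spaces are due to Meinrenken \cite{Me12} and Loizides-Song \cite{LS}; the Fredholm theorem of \cite{LS} concerns a different operator, on a bundle of finite rank over a non-compact manifold.

\section{Loop group and energy}

This section fixes notation; see \cite{PS} for background. From now on $G$ is compact, simple and simply connected. Tensor products of $\mathbb Z_2$-graded spaces are graded, and $C$ denotes a constant that may change from line to line.

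\subsection{Weights and faces}

Give $\g$ the basic inner product and $L\g$ the $L^2$ inner product for the circle of length one. Let $\kt$ be the Lie algebra of a maximal torus, $\rho$ the half-sum of the positive roots, $h^\vee$ the dual Coxeter number and $\kA\subset\kt$ the fundamental alcove. An affine weight is a triple (energy, weight, level), and
\begin{equation}\label{product}
\big\langle(m_1,\nu_1,k_1),(m_2,\nu_2,k_2)\big\rangle=\langle\nu_1,\nu_2\rangle-m_1k_2-m_2k_1 .
\end{equation}
Put $\bs\rho=(0,\rho,h^\vee)$, and $\bs\xi=(0,\xi,1)$ for $\xi\in\kA$. The positive affine roots are non-negative on every such $\bs\xi$. We fix a level $k>0$ and an irreducible positive energy representation $V_\lambda$ of $\widehat{LG}$ with highest weight $\bs\lambda=(0,\lambda,k)$.

For open faces of $\kA$, write $\sigma\preceq\tau$ if $\sigma\subset\overline\tau$. Let $G_\tau\subset LG$ be the stabilizer of a point $\xi\in\tau$ under the gauge action, and $\widehat G_\tau$ its preimage in $\widehat{LG}$. These groups are compact and connected, and evaluation at the base point identifies $G_\tau$ with the centralizer of $\exp\xi$ in $G$. The roots of $G_\tau$ are the affine roots orthogonal to $\bs\xi$. The remaining positive and negative root spaces span subalgebras $\n_\tau^\pm$, and $\n_\tau^+\oplus\n_\tau^-$ is the complexification of the orthogonal complement $\p_\tau$ of $\g_\tau$ in the polynomial loops.

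\subsection{Energy at a vertex}

The exterior algebra $\wedge\n_\tau^+$ is a graded Clifford module for $\p_\tau$, with $c(X)$ skew-adjoint and $c(X)^2=-|X|^2$. Its completion is the module denoted by $S^*_{L\g/(L\g)_\tau}\otimes\C_{(\rho_G-\rho_\tau,h^\vee)}$ in \cite{So}. Define the Hilbert space
\[
E_\tau=V_\lambda^*\otimes\wedge\n_\tau^+ .
\]
Let $E_\tau^\fin$ be the algebraic sum of its weight spaces, and $\pi_\tau$ the action of $\widehat G_\tau$ on it. For $\sigma\preceq\tau$, let $\q$ be the orthogonal complement of $\g_\tau$ in $\g_\sigma$, and $\q^+\subset\q_\C$ the sum of its positive root spaces. Then
\begin{equation}\label{E split}
\p_\tau=\p_\sigma\oplus\q,\qquad E_\tau=E_\sigma\otimes\wedge\q^+ .
\end{equation}

Now let $\sigma$ be a vertex. To a weight $\bs\nu=(m,\nu,k)$ of $E_\sigma^*=V_\lambda\otimes\wedge\n_\sigma^-$ we assign its \emph{energy at $\sigma$},
\begin{equation}\label{energy}
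n=\langle\bs\lambda-\bs\nu,\bs\sigma\rangle=m+\langle\lambda-\nu,\sigma\rangle .
\end{equation}
Dualizing, we get an orthogonal decomposition $E_\sigma^\fin=\bigoplus_nE_\sigma(n)$ into $\widehat G_\sigma$-modules. Each root of $\n_\sigma^-$ raises $n$, and only finitely many raise it by less than a given amount. Moreover $\n_\sigma^-$ generates $V_\lambda$ from the finite-dimensional $\widehat G_\sigma$-module through the highest weight vector. Hence $n\ge0$, and $\bigoplus_{n\le N}E_\sigma(n)$ is finite-dimensional for every $N$.

\section{The cubic Dirac operator}

The cubic Dirac operator is due to Kostant \cite{Ko}. For loop groups it has been studied by Landweber \cite{La}, Posthuma \cite{Po} and Freed-Hopkins-Teleman \cite{FHT}, among others, and for Kac-Moody algebras by Meinrenken \cite{Me11}. We need the formula for its square and two short calculations.

\subsection{Definition and square}

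Take an orthonormal basis $\{X_i\}$ of $\p_\tau$ adapted to the root decomposition. Put $c_i=c(X_i)$ and $b_{ijl}=\langle[X_i,X_j],X_l\rangle$, and let $\pi_\lambda$ be the action on $V_\lambda^*$.

\begin{definition}
The \emph{cubic Dirac operator} on $E_\tau^\fin$ is
\[
A_\tau=\sum_ic_i\,\pi_\lambda(X_i)+\frac1{12}\sum_{i,j,l}b_{ijl}\,c_ic_jc_l .
\]
\end{definition}

When this is written in terms of root vectors, only finitely many terms act on any given vector. The operator $A_\tau$ is odd and symmetric, commutes with $\widehat G_\tau$ and preserves affine weights. It is the operator $D_{\mathrm{alg}}$ of \cite{So}. The same expression defines the complex conjugate operator on $E_\tau^*$.

\begin{theorem}[{\cite{Ko}, \cite[Theorem 7.5]{Me11}}]\label{square}
On the $\widehat G_\sigma$-submodule of $V_\lambda\otimes\wedge\n_\sigma^-$ generated by a highest weight vector of affine weight $\bs\nu$,
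\[
A_\sigma^2=\|\bs\lambda+\bs\rho\|^2-\|\bs\nu+\bs\rho\|^2 .
\]
\end{theorem}

The formula is usually stated for the spin module. Its weights are those of $\wedge\n_\sigma^-$ shifted by $\bs\rho-\bs\rho_\sigma$, where $\bs\rho_\sigma$ is the half-sum of the positive affine roots of $G_\sigma$.

\subsection{Two calculations}

Let $\sigma$ be a vertex and $\{Z_j\}$ an orthonormal basis of $\widehat\g_\sigma$ for some invariant inner product.

\begin{lemma}\label{algebraic estimate}
There is a constant $C$ such that, for all $n$ and all $v\in E_\sigma(n)$,
\[
n|v|^2\le|A_\sigma v|^2+C\Big(|v|^2+\sum_j|\pi_\sigma(Z_j)v|^2\Big).
\]
\end{lemma}

\begin{proof}
We work in the dual of $E_\sigma(n)$. It is an orthogonal sum of irreducible $\widehat G_\sigma$-modules, on each of which $A_\sigma^2$ and the Casimir operator $\Omega=-\sum_j\pi_\sigma(Z_j)^2$ are scalars. Consider a summand with highest weight $(m,\nu,k)$, and put $\ell=k+h^\vee$. By Theorem \ref{square}, \eqref{product} and \eqref{energy},
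\[
A_\sigma^2=2\ell m+|\lambda+\rho|^2-|\nu+\rho|^2
=2\ell n+|\lambda+\rho-\ell\sigma|^2-|\nu+\rho-\ell\sigma|^2 .
\]
Since $\kt\subset\widehat\g_\sigma$, evaluating $\Omega$ on the highest weight vector gives $|\nu|^2\le C\Omega$. Thus $n\le A_\sigma^2+C(1+\Omega)$ on every summand.
\end{proof}

The second calculation is the well-known induction in stages; compare \cite{Pr}.

\begin{lemma}\label{stages}
For $\sigma\preceq\tau$ there is an endomorphism $\gamma$ of $\wedge\q^+$ such that, under \eqref{E split},
\[
A_\tau=A_\sigma+\sum_{X_i\in\q}c_i\,\pi_\sigma(X_i)+\gamma .
\]
\end{lemma}

\begin{proof}
Sort the cubic terms of $A_\tau$ by the number of indices belonging to $\q$. Those with none form the cubic term of $A_\sigma$. Those with two vanish, because $[\q,\q]\subset\g_\sigma$. Those with three form $\gamma$. Those with one add up to
\[
\sum_{X_i\in\q}c_i\cdot\frac14\sum_{X_j,X_l\in\p_\sigma}b_{ijl}\,c_jc_l .
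\]
The second factor is the action of $X_i$ on $\wedge\n_\sigma^+$: its commutator with $c(X)$ is $c([X_i,X])$, and it kills $1$ because $X_i$ preserves $\n_\sigma^\pm$ and has no component in $\kt$. Adding $\pi_\lambda(X_i)$ to it gives $\pi_\sigma(X_i)$.
\end{proof}

\section{Cross-sections and twisted bundles}

Here we recall the bundles of \cite[Section 5]{So}. Let $M$ be a compact q-Hamiltonian $G$-space with moment map $\phi:M\to G$. We assume that it is pre-quantized at level $k$, so that the associated Hamiltonian $LG$-space carries an $\widehat{LG}$-equivariant Hermitian line bundle $L$ of central weight $k$.

\subsection{Cross-sections}

For a face $\tau$ put
\[
\cV_\tau=\phi^{-1}\Big(\mathrm{Ad}(G_\tau)\exp\bigcup_{\kappa\succeq\tau}\kappa\Big).
\]
By the cross-section theorems \cite[Proposition 7.1]{AMM}, \cite[Theorem 4.8]{MW98}, this is a submanifold, and $G\cdot\cV_\tau\cong G\times_{G_\tau}\cV_\tau$ is open in $M$. Moreover $\cV_\tau$ is identified with a symplectic submanifold of the Hamiltonian $LG$-space, so $L$ restricts to it.

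Choose an invariant open cover $\{U_\sigma\}$ of $M$, indexed by the vertices, with $\overline{U_\sigma}\subset G\cdot\cV_\sigma$. For any face $\tau$, let $U_\tau$ be the intersection of the $U_\sigma$ over its vertices, and let $Y_\tau=\cV_\tau\cap U_\tau$. Then $U_\tau\cong G\times_{G_\tau}Y_\tau$. For $\sigma\preceq\tau$ we have $Y_\sigma\cap U_\tau\cong G_\sigma\times_{G_\tau}Y_\tau$, and hence
\begin{equation}\label{T split}
TY_\sigma|_{Y_\tau}=\q\oplus TY_\tau ,
\end{equation}
where $X\in\q$ stands for the vector $X_Y(y)=\frac{d}{dt}\big|_{0}\exp(tX)y$. The $Y_\tau$ are given invariant almost Hermitian structures for which \eqref{T split} is an isomorphism of Hermitian bundles. Here $\q$ has its fixed inner product and $\q^{1,0}=\q^+$.

\begin{remark}
This normalization of the metrics is tacit in \cite{So}. It makes the spinor bundle of the normal bundle a Clifford module for $\q$, as is used in \cite[Lemma 5.2 and Proposition 6.2]{So}. We need it only for Lemma \ref{overlap}. The rest of our proof applies to any metrics for which the local operators have bounded differences on overlaps.

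Such structures exist (compare \cite[Lemma 3.2]{MW01}). For a face $\kappa$, remove from $G\cdot\cV_\kappa$ the sets $\overline{U_\sigma}$ for all vertices $\sigma\not\preceq\kappa$. The resulting open sets cover $M$. A subordinate invariant partition of unity has $\psi_\kappa=0$ on $U_\tau$ unless $\tau\preceq\kappa$. Choose an invariant metric on each $\cV_\kappa$, extend it to $G_\tau\times_{G_\kappa}\cV_\kappa$ by the fixed inner product on $\g_\tau/\g_\kappa$, and sum with weights $\psi_\kappa$. This gives the metric on $Y_\tau$. For the almost complex structure, take the polar part of the symplectic form. It respects \eqref{T split}, because that splitting is symplectically orthogonal and the form on $\q$ is the Kirillov-Kostant-Souriau form.
\end{remark}

\subsection{The bundles and their invariant sections}

Let $W_\tau=\wedge T^{1,0}Y_\tau\otimes L$, a Clifford module of finite rank over $Y_\tau$. By \eqref{T split} we have $W_\sigma|_{Y_\tau}=\wedge\q^+\otimes W_\tau$, with $c(X_Y)=c(X)$ for $X\in\q$. Together with \eqref{E split} this gives
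\begin{equation}\label{gluing}
E_\sigma\otimes W_\sigma|_{Y_\tau}=E_\sigma\otimes\wedge\q^+\otimes W_\tau=E_\tau\otimes W_\tau .
\end{equation}
The central circle acts trivially on these bundles.

\begin{definition}
The bundle $S^{\mathrm{spin}}\otimes S^{\mathrm{pre}}_\lambda\to M$ is obtained by gluing the bundles $G\times_{G_\tau}(E_\tau\otimes W_\tau)\to U_\tau$ by \eqref{gluing}. The graded Hilbert space $\cH_\lambda$ consists of its invariant $L^2$ sections, for an invariant smooth positive density on $M$.
\end{definition}

We identify invariant sections over $U_\tau$ with invariant sections of $E_\tau\otimes W_\tau$ over $Y_\tau$, and give $Y_\tau$ the density that makes this an isometry. Put
\[
\Gamma_\tau=\big[E_\tau^\fin\otimes C_c^\infty(Y_\tau,W_\tau)\big]^{G_\tau},
\qquad
\Gamma=\sum_{\dim\sigma=0}\Gamma_\sigma .
\]
The space $\Gamma$ is dense in $\cH_\lambda$. For a vertex $\sigma\preceq\tau$, the space $\Gamma_\tau$ consists of the elements of $\Gamma_\sigma$ supported in $U_\tau$. This follows from \eqref{E split}, since $E_\sigma^\fin$ is a union of finite-dimensional $\widehat G_\sigma$-modules. Consequently $f\Gamma\subset\Gamma_\sigma$ for every invariant $f\in C_c^\infty(U_\sigma)$.

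Fix an invariant Hermitian connection $\nabla$ on each $W_\tau$. Differentiating the invariance condition $u(gy)=(\pi_\sigma(g)\otimes g)\,u(y)$ gives
\begin{equation}\label{invariance}
\pi_\sigma(Z)u=\nabla_{Z_Y}u+r(Z)u,\qquad u\in\Gamma_\sigma,\ Z\in\widehat\g_\sigma,
\end{equation}
where $r(Z)$ is a smooth endomorphism of $W_\sigma$. This identity gives both the comparison on overlaps and the energy estimate.

\section{The Dirac operator on $M$}

\subsection{The local operators}

Let $B_\tau$ be an invariant symmetric Spin$^c$-Dirac operator on $W_\tau$. Thus $B_\tau=\sum_ic(e_i)\nabla_{e_i}$ in an orthonormal frame, up to an odd term of order zero. On $\Gamma_\tau$ define
\[
D_\tau=A_\tau+B_\tau .
\]
The two summands are symmetric and anticommute.

\begin{lemma}\label{overlap}
For vertices $\sigma$ and $\sigma'$, the operator $D_\sigma-D_{\sigma'}$ is bounded on the elements of $\Gamma$ supported in any fixed compact subset of $U_\sigma\cap U_{\sigma'}$.
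\end{lemma}

\begin{proof}
Let $\tau$ be the edge joining the two vertices, so that $U_\sigma\cap U_{\sigma'}=U_\tau$. It suffices to compare $D_\sigma$ with $D_\tau$. Compute $B_\sigma u$ at points of $Y_\tau$ in a frame adapted to \eqref{T split}, and apply \eqref{invariance} to the derivatives in the directions of $\q$. This gives
\[
B_\sigma u=B_\tau u+\sum_{X_i\in\q}c_i\,\pi_\sigma(X_i)u+Ru,
\]
where $R$ is a smooth endomorphism of the finite-rank bundle $W_\sigma|_{Y_\tau}$. The sum over $\q$ is the one in Lemma \ref{stages}. Therefore $D_\sigma u-D_\tau u=(R-\gamma)u$, and $R-\gamma$ is bounded over compact sets.
\end{proof}

\subsection{The global operator and the main theorem}

Choose an invariant smooth partition of unity $\{f_\sigma^2\}$ subordinate to $\{U_\sigma\}$, and define the odd symmetric operator
\[
\cD=\sum_{\dim\sigma=0}f_\sigma D_\sigma f_\sigma:\Gamma\to\Gamma .
\]
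Since $\sum_{\sigma'}f_{\sigma'}[D_\sigma,f_{\sigma'}]=\frac12c\big(d\sum_{\sigma'}f_{\sigma'}^2\big)=0$, we have $\cD-D_\sigma=\sum_{\sigma'}f_{\sigma'}(D_{\sigma'}-D_\sigma)f_{\sigma'}$ on $\Gamma_\sigma$. By Lemma \ref{overlap}, for every compact $K\subset Y_\sigma$,
\begin{equation}\label{local}
\|(\cD-D_\sigma)t\|\le C_K\|t\|\qquad\text{for all $t\in\Gamma_\sigma$ supported in $K$.}
\end{equation}

\begin{theorem}\label{main}
The operator $\cD$ is essentially self-adjoint on $\cH_\lambda$, and its closure $\overline\cD$ has compact resolvent. In particular $\cF=\overline\cD\,(1+\overline\cD{}^2)^{-1/2}$ is Fredholm. The integer
\[
\mathrm{Ind}(\cD)_\lambda=\dim(\ker\cF\cap\cH_\lambda^+)-\dim(\ker\cF\cap\cH_\lambda^-)
\]
does not depend on the partition of unity.
\end{theorem}

There are finitely many $\lambda$ at level $k$, so Song's quantization $Q(M)=\sum_\lambda\mathrm{Ind}(\cD)_\lambda\cdot V_\lambda$ is a well-defined virtual positive energy representation.

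\subsection{Proof of Theorem \ref{main}}

Write $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$ for the $H^1$ norm. We use three standard facts \cite[Section 10.4]{HR} about a first-order elliptic operator $P$ on a bundle of finite rank and a compact subset $K$ of the base.
\begin{itemize}
\item \emph{G\aa rding's inequality.} Smooth sections supported in $K$ satisfy $\|w\|_1^2\le C(\|Pw\|^2+\|w\|^2)$.
\item \emph{Regularity.} If $w\in L^2$ is supported in the interior of $K$ and the distribution $Pw$ is in $L^2$, then $w$ is an $H^1$ limit of smooth sections supported in $K$.
\item \emph{Rellich's lemma.} An $H^1$-bounded set of sections supported in $K$ is precompact in $L^2$.
\end{itemize}

\begin{proposition}[Energy estimate]\label{estimate}
Let $\sigma$ be a vertex and $K\subset Y_\sigma$ compact. There is a constant $C$, independent of $n$, such that every smooth invariant section $u$ of $E_\sigma(n)\otimes W_\sigma$ supported in $K$ satisfies
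\[
\|u\|_1^2+n\|u\|^2\le C\big(\|D_\sigma u\|^2+\|u\|^2\big).
\]
\end{proposition}

\begin{proof}
As $A_\sigma$ and $B_\sigma$ are symmetric and anticommute,
\[
\|D_\sigma u\|^2=\|A_\sigma u\|^2+\|B_\sigma u\|^2 .
\]
Apply G\aa rding's inequality for $B_\sigma$ to the components of $u$ in a homogeneous orthonormal basis of $E_\sigma(n)$. Then apply Lemma \ref{algebraic estimate}, noting that $\|\pi_\sigma(Z_j)u\|\le C\|u\|_1$ by \eqref{invariance}. We get
\[
\|u\|_1^2\le C\big(\|B_\sigma u\|^2+\|u\|^2\big),
\qquad
n\|u\|^2\le\|A_\sigma u\|^2+C\|u\|_1^2 .
\]
The constants do not depend on $n$, and the three displayed relations give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s\in\dom\cD^*$, with graph norm $\|s\|_*$. Fix a vertex $\sigma$ and put $h=f_\sigma^2$. Regard $u=hs$ as a section over $Y_\sigma$, and write $u=\sum_nu_n$ according to energy. Let $K\subset Y_\sigma$ be a compact invariant neighbourhood of the support of $h$.

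\smallskip\noindent\emph{The estimate for $u$.}
For $t\in\Gamma_\sigma$ we have
\[
hD_\sigma t=\cD(ht)-(\cD-D_\sigma)(ht)-c(dh)t .
\]
Pairing with $s$ and using \eqref{local} gives $|\langle u,D_\sigma t\rangle|\le C\|s\|_*\|t\|$. So there is an invariant $L^2$ section $v=\sum_nv_n$ with $\|v\|\le C\|s\|_*$ and $\langle u,D_\sigma t\rangle=\langle v,t\rangle$. By averaging over $G_\sigma$, this identity also holds for test sections $t$ that are not invariant. Hence $D_\sigma u_n=v_n$ as distributions.

On the finite-rank bundle $E_\sigma(n)\otimes W_\sigma$ the operator $D_\sigma$ is elliptic. Therefore $u_n$ is an $H^1$ limit of smooth sections supported in $K$, which we may average to make them invariant. Proposition \ref{estimate} thus holds for $u_n$, and summing over $n$ gives
\begin{equation}\label{sum}
\sum_n\big(\|u_n\|_1^2+n\|u_n\|^2\big)\le C\|s\|_*^2 .
\end{equation}

\smallskip\noindent\emph{Self-adjointness.}
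The truncations $u_{\le N}=\sum_{n\le N}u_n$ converge to $u$, and $D_\sigma u_{\le N}=v_{\le N}$ converges to $v$. Approximating each truncation as above, we find $t_j\in\Gamma_\sigma$, supported in $K$, with $t_j\to u$ and $D_\sigma t_j\to v$. By \eqref{local} the sequence $\cD t_j$ converges too, so $f_\sigma^2s\in\dom\overline\cD$. Summing over $\sigma$ gives $s\in\dom\overline\cD$. Thus $\cD^*=\overline\cD$.

\smallskip\noindent\emph{Compactness.}
By \eqref{sum} and Rellich's lemma, $s\mapsto u_{\le N}$ is a compact map from $\dom\overline\cD$ to $\cH_\lambda$. By \eqref{sum} again,
\[
\|u-u_{\le N}\|^2\le CN^{-1}\|s\|_*^2 .
\]
So $s\mapsto f_\sigma^2s$ is a norm limit of compact maps. Summing over $\sigma$, the inclusion $\dom\overline\cD\hookrightarrow\cH_\lambda$ is compact, which means that $\overline\cD$ has compact resolvent. In particular $1-\cF^2=(1+\overline\cD{}^2)^{-1}$ is compact, and $\cF$ is Fredholm.

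\smallskip
Finally, by \eqref{local}, a change of partition of unity changes $\cD$ by a bounded odd operator. This is a compact perturbation of the Fredholm operator $\overline\cD:\dom\overline\cD\cap\cH_\lambda^+\to\cH_\lambda^-$, whose index is $\mathrm{Ind}(\cD)_\lambda$.
\end{proof}

\end{document}
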